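\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\FA}{\mathbf{FA}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\title[Discriminants and holomorphic forms]{Discriminants and holomorphic forms on $\Mb_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

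\begin{abstract}
Canning, Larson, Payne, and Willwacher determined the $\FA$-modules of holomorphic $k$-forms on $\Mb_{g,n}$ for $k\leq 18$. We give a short proof of their theorem that uses neither graph complexes nor the cohomology of local systems on $\A_2$. The main point is that, in genus at most three, a form whose pullback to the irreducible boundary divisor is zero gives a polynomial divisible by the discriminant. The same proof covers $k=19$ and $k=20$, and so establishes the conjectured vanishing of $H^{19,0}(\Mb_{3,15})$ and $H^{20,0}(\Mb_{3,16})$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We determine the holomorphic forms of degree at most $20$ on all moduli spaces of stable curves, by working with the equations of curves of genus one, two, and three.

Following \cite{CLPW}, we state the answer in terms of \emph{$\FA$-modules}, that is, functors from finite sets and arbitrary maps to complex vector spaces. For each $g$ and $k$, the assignment $N\mapsto H^{k,0}(\Mb_{g,N})$ is an $\FA$-module, written $H^{k,0}(\Mb_{g,*})$. Let $V_\lambda$ be the irreducible representation of $\Sg_m$ indexed by a partition $\lambda$ of $m$. The modules that occur are among the modules $C_\lambda$ and $\widetilde C_{1^m}$ recalled in Section~\ref{sec:FA}. These vanish on sets of size $n<m$, and for $n\geq m$ they take the values
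\[
C_\lambda(n)=\mathrm{Ind}_{\Sg_m\times\Sg_{n-m}}^{\Sg_n}(V_\lambda\boxtimes\mathbf 1)
\qquad\text{and}\qquad
\widetilde C_{1^m}(n)=V_{n-m+1,1^{m-1}}.
\]

\begin{thm}\label{thm:main}
For $g\geq 1$ and $1\leq k\leq 20$, there are isomorphisms of $\FA$-modules
\[
H^{k,0}(\Mb_{g,*})\cong
\begin{cases}
\widetilde C_{1^k} & \text{if $g=1$ and $k=11,15,17,19$,}\\
C_{2^7} & \text{if $g=2$ and $k=17$,}\\
C_{2^51^6} & \text{if $g=2$ and $k=19$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\end{thm}

For $k\leq 18$, this is the main theorem of Canning, Larson, Payne, and Willwacher \cite[Theorem~1.1]{CLPW}, which combines their work on $k=17$ with results in the other degrees from \cite{BiniFontanari,CLP11,CLPSTE,CLPW15,Fontanari}. The cases $k=19$ and $k=20$ were proved in \cite[Theorem~1.3]{CLPW} and \cite{Fontanari} under the hypotheses $H^{19,0}(\Mb_{3,15})=0$ and $H^{20,0}(\Mb_{3,16})=0$, respectively. Those hypotheses form \cite[Conjecture~1.2]{CLPW}, a prediction supported by computations of Bergstr\"om and Faber. Theorem~\ref{thm:main} is unconditional, so it proves that conjecture.

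The argument in \cite{CLPW} handles genus two through Petersen's computation of the cohomology of local systems on $\A_2$ \cite{Petersen} and dimension formulas for Siegel modular forms. It handles higher genus through the cohomology of graph complexes arising from the Feynman transform. We rely instead on the following elementary statement about the map $\xi\colon\Mb_{g-1,N\sqcup\{x,y\}}\to\Mb_{g,N}$ that glues $x$ to $y$.

\begin{prop}\label{prop:inj}
For $g=1,2,3$, the pullback $\xi^*$ is injective on $H^{k,0}(\Mb_{g,N})$ when $k<11$, $k<17$, and $k<21$, respectively.
\end{prop}

The three bounds are $12-1$, $20-3$, and $27-6$. Each is the weight of a discriminant minus the dimension of a moduli space. They do not depend on $N$, which is why the proof reaches $\Mb_{3,15}$ and $\Mb_{3,16}$.

\begin{rem}
The bounds are also the first positive degrees in which holomorphic forms exist in genus one, two, and three. For the nonvanishing of $H^{21,0}(\Mb_{3,15})$, see \cite[Remark~1.4]{CLPW}.
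\end{rem}

Several ideas below come from earlier work. Igusa related cusp forms of genus two to multiples of the discriminant \cite{Igusa67}, and Cl\'ery, Faber, and van der Geer extended his dictionary to vector-valued forms in genus two and three \cite{CFG2,CFG3}. Our weight count is a vector-valued version of the slope bound given by a pencil of curves; compare \cite{HarrisMorrison}. The constructions of forms from cusp forms are known, including the $17$-forms on $\Mb_{2,14}$ \cite[Sections~2.3 and~3.5]{FP}. The induction for $g\geq 4$ is that of Arbarello and Cornalba \cite{AC}, applied to holomorphic forms as in \cite{BiniFontanari,Fontanari}.

\medskip

\noindent{\bf Overview.} Section~\ref{sec:FA} fixes notation and states the results that we quote beyond standard facts: the Arbarello--Cornalba injectivity range, the unirationality of some $\Mb_{g,n}$, and the existence of two Siegel cusp forms. We assume no other case of Theorem~\ref{thm:main} and no result of \cite{CLPW}. In Section~\ref{sec:disc}, we attach a leading term to a holomorphic form and prove Proposition~\ref{prop:inj}. In Section~\ref{sec:low}, we find the possible leading terms in genus one and two. In genus two, division by the discriminant leaves a constant or linear function of a binary sextic. In Section~\ref{sec:high}, we show that $\xi^*$ is zero in genus three and deduce the vanishing for all $g\geq3$.

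\section{\texorpdfstring{$\FA$}{FA}-modules and known results}\label{sec:FA}

We work over $\cc$, with moduli stacks, and always assume $k\geq1$. Elements of $H^{k,0}(\Mb_{g,N})=H^0(\Mb_{g,N},\Omega^k)$ are algebraic and closed. This space is zero in genus $0$, since $\Mb_{0,N}$ is rational, and we take it to be zero when $(g,N)$ is unstable.

\subsection{The \texorpdfstring{$\FA$}{FA}-modules}
A map of finite sets $f\colon N\to N'$ gives a morphism $\Mb_{g,N'}\to\Mb_{g,N}$ that places the marking $a$ at the point labeled $f(a)$. Labels outside the image of $f$ are forgotten, and markings with the same image are put on a fixed rational tail. The pullback on cohomology does not depend on the choice of tails, and it defines the action of $f$ on $H^{k,0}(\Mb_{g,*})$.

For a partition $\lambda$ of $m$ and a set $A$ of size $m$, write $V_\lambda(A)$ for the copy of $V_\lambda$ on which the permutations of $A$ act. It is functorial for bijections. Then
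\[
C_\lambda(N)=\bigoplus_{A\subset N,\ |A|=m}V_\lambda(A).
\]
A map $f$ carries $V_\lambda(A)$ to $V_\lambda(f(A))$ by relabeling if it is injective on $A$, and kills $V_\lambda(A)$ otherwise. Note that any nonzero element of $C_\lambda(m)=V_\lambda$ generates $C_\lambda$.

In particular, $C_{1^m}(N)=\ext^m\cc^N$. The module $\widetilde C_{1^m}$ is the cokernel of the Koszul differential $C_{1^{m+1}}\to C_{1^m}$, given by contraction with the sum map $\cc^N\to\cc$. Let $D(N)$ be the kernel of the sum map. Exactness of the Koszul complex gives
\begin{equation}\label{eq:koszul}
\widetilde C_{1^m}(N)\cong\ext^{m-1}D(N)\qquad\text{for $m\geq2$.}
\end{equation}
The nonzero modules in Theorem~\ref{thm:main} are simple \cite[Theorem~5.5]{WG}, although we do not use this.

\subsection{Three results from the literature}
The first is a consequence of Harer's bound on the virtual cohomological dimension of the mapping class group \cite{Harer}.

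\begin{thm}[{\cite[Section~2, especially Lemma~2.6]{AC}}]\label{thm:AC}
Let $g\geq1$ and $k<2g-2+\max(n,1)$. A class in $H^k(\Mb_{g,n})$ is zero if it pulls back to zero under $\xi$ and under all gluing maps $\Mb_{h,I\sqcup\{x\}}\times\Mb_{g-h,J\sqcup\{y\}}\to\Mb_{g,n}$.
\end{thm}

\begin{thm}[{\cite[Theorem~7.1]{Logan}, \cite[Theorem~B]{BCF}}]\label{thm:unirat}
The coarse space of $\Mb_{g,n}$ is unirational if $g=3$ and $n\leq14$, or if $4\leq g\leq10$ and $n\leq22-2g$.
\end{thm}

\noindent See also \cite[Table~1]{KT}. Since quotient singularities are rational, $H^{k,0}(\Mb_{g,n})=0$ in these cases.

For the third result, let $\ee$ denote the Hodge bundle. A Siegel modular form of weight $(j,l)$ for $\Sp_4(\zz)$ is a section of $\Sym^j\ee\otimes(\det\ee)^l$ on $\A_2$.

\begin{thm}[{Igusa, Ibukiyama; see \cite[Section~5]{CFG2}}]\label{thm:cusp}
There are nonzero cusp forms $\chi_{10}$ and $\chi_{6,8}$ for $\Sp_4(\zz)$, of weights $(0,10)$ and $(6,8)$.
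\end{thm}

\noindent Both are explicit. If $\chi_5$ is the product of the ten even theta constants, then $\chi_{10}=\chi_5^2$, and $\chi_{6,8}$ is $\chi_5$ times the product of the gradients of the six odd theta functions.

\section{Holomorphic forms and discriminants}\label{sec:disc}

In this section, $g\in\{1,2,3\}$ and $\omega$ is a nonzero element of $H^{k,0}(\Mb_{g,N})$.

\subsection{Leading terms}
If $g\geq2$, put $B=\M_g$ and $P=N$. If $g=1$, choose an origin $o\in N$, and put $B=\M_{1,1}$ and $P=N\smallsetminus\{o\}$. Let $\pi\colon\Cu^P\to B$ be the fiber power of the universal curve. The preimage of $B$ in $\Mb_{g,N}$ is proper and birational over the smooth stack $\Cu^P$, so $\omega$ is a regular form on $\Cu^P$.

Filter $\Omega^k_{\Cu^P}$ by the subbundles $L^p=\pi^*\Omega_B^p\wedge\Omega_{\Cu^P}^{k-p}$. We define the \emph{level} of $\omega$ to be the largest $p$ such that $\omega$ is a section of $L^p$. It is at most $\dim B$. The \emph{leading term} of $\omega$ is its image in $L^p/L^{p+1}=\pi^*\Omega_B^p\otimes\Omega_\pi^{k-p}$. Order $P$ to fix signs. By the K\"unneth formula on the fibers, the leading term is a sum of sections
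\[
\sigma_A\in H^0(B,\Omega^p_B\otimes\ee^{\otimes A}),\qquad A\subset P,\quad |A|=k-p,
\]
which are not all zero. If $p=\dim B$, then $\omega$ equals its leading term.

\subsection{Equations of curves}
Let $W$ be the vector space of equations in the following table, and let $\Delta$ be the discriminant, an irreducible polynomial on $W$. We give the coefficients of the equation the weights shown. In genus two and three, $\Delta$ has degree $10$ and $27$, respectively.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c}
g&\text{equation}&\text{differentials}&\text{weights}&\text{weight of }\Delta&\dim B\\ \hline
1&Y^2=X^3+c_4X+c_6&dX/Y&4,\ 6&12&1\\
2&Y^2=F(X),\ F\text{ sextic}&\{1,X\}\,dX/Y&2&20&3\\
3&F(X,Y)=0,\ F\text{ quartic}&\{1,X,Y\}\,dX/F_Y&1&27&6
\end{array}
\]

Let $B'=B\cup\delta$ be the partial compactification obtained by adding the divisor $\delta$ of irreducible curves with one node. The equations whose projective curves lie in $B'$ form an open set $W'\subset W$. It contains the general point of $\{\Delta=0\}$, so its complement has codimension at least two. The map $W'\to B'$ is dominant, and the listed differentials identify the pullback of $\ee$ with a trivial bundle, whose fiber we call $E$.

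By deformation theory, $\Omega^1_{B'}(\log\delta)$ is the bundle of quadratic differentials, with fiber $H^0(C,K_C^2)$ at a curve $C$ with dualizing sheaf $K_C$. (In genus one, $H^0(K_C^2(o))=H^0(K_C^2)$.) For every curve in $W'$, the multiplication map
\[
\Sym^2H^0(C,K_C)\longrightarrow H^0(C,K_C^2)
\]
is an isomorphism. Indeed, both sides have dimension $\dim B$, and the products of the listed differentials are independent; in genus three, this is because an irreducible quartic lies on no conic. Thus $\sigma_A$ pulls back to a regular map
\[
s_A\colon W\smallsetminus\{\Delta=0\}\longrightarrow\ext^p(\Sym^2E)\otimes E^{\otimes A},
\]
which determines $\sigma_A$. Scaling an equation by $\zeta\in\cc^*$, according to the weights, gives an isomorphic curve and multiplies the listed differentials by $\zeta^{-1}$. Therefore
\begin{equation}\label{eq:weight}
s_A\text{ is homogeneous of weight }2p+|A|=k+p.
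\end{equation}

\begin{lem}\label{lem:disc}
If $\xi^*\omega=0$, or if $p=\dim B$, then each $s_A$ is a polynomial map divisible by $\Delta$.
\end{lem}

\begin{proof}
View the $\sigma_A$ as rational sections of $\Omega^p_{B'}(\log\delta)\otimes\ee^{\otimes A}$, and let $\nu\in\zz$ be the least of their orders along $\delta$. We claim that $\nu\geq1$.

Work near a general point of the image of $\xi$, with underlying nodal curve $C$. There the forgetful map to $B'$ is smooth. Choose local coordinates $t_1,\dots,t_d$ on $B'$ with $\delta=\{t_1=0\}$, and fiber coordinates $z_a$ for $a\in P$. Under either hypothesis, $\omega$ pulls back to zero on $\{t_1=0\}$. So each monomial of $\omega$ either contains $dt_1=t_1\cdot dt_1/t_1$ or has coefficient divisible by $t_1$. Hence, in the logarithmic frame
\[
dt_1/t_1,\quad dt_2,\ \dots,\ dt_d,\quad dz_a\ \ (a\in P),
\]
all coefficients of $\omega$ are divisible by $t_1$. The same then holds for the leading term. On the other hand, the value of $t_1^{-\nu}\sum_A\sigma_A$ at $C$ is a nonzero element of
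\[
\ext^pH^0(C,K_C^2)\otimes\bigoplus_AH^0(C,K_C)^{\otimes A},
\]
and such an element does not vanish at a general point of $C^P$. So the leading term has order exactly $\nu$ along $\{t_1=0\}$, which proves the claim.

It follows that $s_A$ is regular on $W'$ and vanishes on $W'\cap\{\Delta=0\}$. Since the complement of $W'$ has codimension at least two, $s_A$ is a polynomial, and it is divisible by $\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
Suppose $\omega\neq0$ and $\xi^*\omega=0$. By Lemma~\ref{lem:disc}, some $s_A$ is a nonzero polynomial multiple of $\Delta$. By \eqref{eq:weight}, the weight of $\Delta$ is at most $k+p\leq k+\dim B$. The table now gives $k\geq11$, $17$, or $21$.
\end{proof}

\section{Holomorphic forms in genus one and two}\label{sec:low}

We keep the notation of Section~\ref{sec:disc}, with $g\leq2$. Now $B$ is open in $\A_g$, and $\Omega^1_B=\Sym^2\ee$. We begin with two standard observations. The first produces forms, and the second restricts their leading terms.

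\begin{lem}\label{lem:exist}
A nonzero cusp form for $\Sp_{2g}(\zz)$ with values in $(\det\ee)^{g+1}\otimes\ee^{\otimes P}$ defines a nonzero holomorphic form of top degree on $\Mb_{g,N}$.
\end{lem}

\begin{proof}
Since $\det\Omega^1_B=(\det\ee)^{g+1}$, the cusp form gives a form $\omega$ of top degree on $\Cu^P$. Integrating first along the fibers of $\pi$ shows that $\int\omega\wedge\overline\omega$ is a constant multiple of the square of the Petersson norm, which is finite. A square integrable form of top degree has no pole along any divisor, so $\omega$ extends to $\Mb_{g,N}$.
\end{proof}

\begin{lem}\label{lem:closed}
Let $\sigma_A$ be a component of a leading term, let $a\in A$, and let $e_1,\dots,e_g$ be a local frame of $\ee$. Write $\sigma_A=\sum_j\alpha_j\otimes e_j$, where $e_j$ is in the factor indexed by $a$ and $\alpha_j$ is a $p$-form with values in the other factors. Then
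\[
\sum_j(e_ie_j)\wedge\alpha_j=0\qquad\text{for every $i$.}
\]
\end{lem}

\begin{proof}
Locally on $B$, integrate $\omega$ over a product of $1$-cycles in the factors indexed by $A$ and points in the other factors. The result is the corresponding period of $\sigma_A$, and it is a closed $p$-form because $d\omega=0$. Thus $\nabla\sigma_A=0$, where $\nabla$ is the Gauss--Manin connection on the bundle with fibers $H^1(C)^{\otimes A}$. Pair the factor indexed by $a$ with $e_i$ under the cup product. Since $\langle e_i,e_j\rangle=0$, what remains is $\sum_j\langle e_i,\nabla e_j\rangle\wedge\alpha_j=0$. Finally, the codifferential of the period map is multiplication of differentials \cite[Chapter~XI, Section~8]{ACG}. That is, $\langle e_i,\nabla e_j\rangle$ is a fixed nonzero constant times $e_ie_j$.
\end{proof}

\subsection{Genus one}
Let $S_{k+1}$ be the space of cusp forms of weight $k+1$ for $\SL_2(\zz)$. It is the part of weight $k+1$ in $\Delta\cdot\cc[c_4,c_6]$. For $k\leq20$, it is therefore one-dimensional when $k=11,15,17,19$, and zero otherwise.

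\begin{prop}\label{prop:g1}
We have $H^{k,0}(\Mb_{1,*})\cong S_{k+1}\otimes\widetilde C_{1^k}$.
\end{prop}

\begin{proof}
If a form had level $0$, then each $A$ would be nonempty, and Lemma~\ref{lem:closed} would give $\sigma_A=0$. So every nonzero form has level $1$, and $s_A\in S_{k+1}$ by \eqref{eq:weight} and Lemma~\ref{lem:disc}. Writing the curve as $\cc/(\zz+\tau\zz)$ with marked points $z_a$, we obtain
\[
\omega=\sum_{A\subset P,\ |A|=k-1}\phi_A(\tau)\,d\tau\wedge\bigwedge_{a\in A}(dz_a-dz_o),\qquad\phi_A\in S_{k+1}.
\]
Conversely, each such summand is pulled back from a holomorphic form on $\Mb_{1,A\sqcup\{o\}}$, by Lemma~\ref{lem:exist}. Identify $\cc^N$ with the span of the $dz_a$, so that the $dz_a-dz_o$ form a basis of $D(N)$. Then $H^{k,0}(\Mb_{1,N})=S_{k+1}\otimes\ext^{k-1}D(N)$, and a map $f$ of finite sets acts by $dz_a\mapsto dz_{f(a)}$. Now apply \eqref{eq:koszul}.
\end{proof}

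\subsection{Genus two}
In homogeneous coordinates, the differentials on $Y^2=F(X_0,X_1)$ are $\ell\cdot(X_0\,dX_1-X_1\,dX_0)/Y$, with $\ell$ a linear form. This identifies $E$ with the space of linear forms and $W$ with $\Sym^6E$. A change of variables in $\SL(E)$ gives an isomorphic curve and preserves both $X_0\,dX_1-X_1\,dX_0$ and $\Delta$. Hence the maps $s_A$ and $s_A/\Delta$ are $\SL(E)$-equivariant.

\begin{lem}\label{lem:level}
For $k\leq20$, every nonzero $\omega\in H^{k,0}(\Mb_{2,N})$ has level $3$.
\end{lem}

\begin{proof}
Propositions~\ref{prop:inj} and~\ref{prop:g1} give $k\geq11$, so the sets $A$ are nonempty. In the basis $u=e_1^2$, $v=e_1e_2$, $w=e_2^2$ of $\Omega^1_B$, Lemma~\ref{lem:closed} reads
\[
u\wedge\alpha_1+v\wedge\alpha_2=0,\qquad v\wedge\alpha_1+w\wedge\alpha_2=0.
\]
If $p=0$, this gives $\alpha_1=\alpha_2=0$. If $p=1$, Cartan's lemma shows that the components of $\alpha_1$ and $\alpha_2$ lie in $\langle u,v\rangle\cap\langle v,w\rangle=\langle v\rangle$, and then the equations again give $\alpha_1=\alpha_2=0$. So $p\geq2$.

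Suppose $p=2$. All coordinates on $W$ have weight $2$, so $k$ is even by \eqref{eq:weight}. Thus $\xi^*\omega=0$ by Proposition~\ref{prop:g1}. By Lemma~\ref{lem:disc}, some $s_A/\Delta$ is a nonzero polynomial of degree $(k-18)/2$. Hence $k\in\{18,20\}$, and $s_A/\Delta$ is constant or linear.

Use the $\SL(E)$-isomorphisms $\ext^2\Sym^2E\cong(\Sym^2E)^\vee\cong\Sym^2E$ to regard the values of $s_A$ as elements of $\Sym^2E\otimes E^{\otimes A}\subset E^{\otimes k}$. Lemma~\ref{lem:closed} says that they are killed by contracting either of the first two factors with any factor $a\in A$, using the alternating form on $E$. As $\dim E=2$, this means that they are symmetric in those two factors. So $s_A$ takes values in $\Sym^kE$. But by Schur's lemma there is no nonzero constant or linear equivariant map $\Sym^6E\to\Sym^kE$ for $k\geq18$. This contradiction leaves $p=3$.
\end{proof}

\begin{prop}\label{prop:g2}
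For $k\leq20$, the $\FA$-module $H^{k,0}(\Mb_{2,*})$ is isomorphic to $C_{2^7}$ if $k=17$ and to $C_{2^51^6}$ if $k=19$. It is zero otherwise.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:level} and~\ref{lem:disc}, a form $\omega$ is determined by the equivariant polynomial maps
\[
s_A/\Delta\colon\Sym^6E\longrightarrow E^{\otimes A},\qquad|A|=m:=k-3.
\]
These have degree $(k-17)/2$, so they vanish unless $k=17$ or $k=19$. In those cases they are constant or linear, and belong to
\[
(E^{\otimes14})^{\SL(E)}\cong V_{7,7}
\qquad\text{or}\qquad
\Hom_{\SL(E)}(\Sym^6E,E^{\otimes16})\cong V_{11,5},
\]
where the isomorphisms come from Schur--Weyl duality. Since $1$-forms anticommute, the action by permuting markings is the action on tensor factors twisted by the sign. It is therefore given by the transposed partition, $\lambda=2^7$ or $\lambda=2^51^6$.

We obtain injections $H^{k,0}(\Mb_{2,N})\to C_\lambda(N)$. A map $f\colon N\to N'$ acts on forms by pullback along $\Cu^{N'}\to\Cu^N$, $(z_b)\mapsto(z_{f(a)})$. This relabels $\sigma_A$ if $f$ is injective on $A$. Otherwise it kills $\sigma_A$, because two relative differentials in the same variable have zero wedge product. So our injections form a morphism of $\FA$-modules.

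To see that it is surjective, we need only one nonzero $k$-form on $\Mb_{2,m}$, since its image generates $C_\lambda$. Apply Lemma~\ref{lem:exist} to the cusp forms of Theorem~\ref{thm:cusp}, using the inclusions $(\det\ee)^7\subset\ee^{\otimes14}$ and $\Sym^6\ee\otimes(\det\ee)^5\subset\ee^{\otimes16}$.
\end{proof}

\section{Vanishing when \texorpdfstring{$g\geq3$}{g is at least 3}}\label{sec:high}

\subsection{Genus three}
By Proposition~\ref{prop:inj}, it is enough to show that no nonzero form in genus two is a pullback from genus three. We do this by letting markings collide. The relations that we use also underlie the graph computation in \cite[Proposition~6.10]{CLPW}, and the antisymmetry argument in the last case below has a counterpart there.

\begin{prop}\label{prop:g3}
For $k\leq20$, we have $H^{k,0}(\Mb_{3,*})=0$.
\end{prop}

\begin{proof}
Suppose $\omega\in H^{k,0}(\Mb_{3,N})$ is nonzero, with $|N|$ as small as possible. By Theorem~\ref{thm:unirat}, $|N|\geq15$. By Proposition~\ref{prop:inj}, $\eta=\xi^*\omega$ is nonzero. So by Proposition~\ref{prop:g2} we can write
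\[
\eta=\sum_{A\subset N\sqcup\{x,y\},\ |A|=m}\eta_A,\qquad\eta_A\in V_\lambda(A),
\]
where $(m,\lambda)$ is $(14,2^7)$ or $(16,2^51^6)$.

For distinct labels $i$ and $j$, let $r_{ij}$ be the action of the surjection that sends $i$ to $j$ and fixes all other labels. Write $(ij)$ for the transposition. By the definition of $C_\lambda$, for each $m$-element set $A'$ not containing $i$,
\begin{equation}\label{eq:collide}
(r_{ij}\eta)_{A'}=
\begin{cases}
\eta_{A'}+(ij)\,\eta_{(ij)A'}&\text{if $j\in A'$,}\\
\eta_{A'}&\text{if $j\notin A'$.}
\end{cases}
\end{equation}
For distinct $i,j\in N$, we have three relations:
\[
\text{(a)}\ \ (xy)\eta=\eta,\qquad\quad
\text{(b)}\ \ r_{ix}\eta=r_{iy}\eta,\qquad\quad
\text{(c)}\ \ r_{ij}\eta=0.
\]
Relation (a) holds because $\xi$ is symmetric in $x$ and $y$. Both sides of (b) are the pullback of $\omega$ under the map that joins $x$ and $y$ by a rational curve carrying the marking $i$. For (c), we have $r_{ij}\eta=\xi^*r_{ij}\omega$, and $r_{ij}\omega=0$ by the minimality of $|N|$. We reach a contradiction by showing that every $\eta_A$ is zero.

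\smallskip
\noindent\underline{Case 1: $A$ contains neither $x$ nor $y$.} Choose $i\in A$ and put $A'=(ix)A$. By \eqref{eq:collide}, the $A'$-component of (b) is $\eta_{A'}+(ix)\eta_A=\eta_{A'}$. So $\eta_A=0$.

\smallskip
\noindent\underline{Case 2: $A$ contains exactly one of $x$ and $y$.} By symmetry, assume $x\in A$. For $i\in A\cap N$, the component of (b) at $A'=(iy)A$ gives $(ix)\eta_{(xy)A}=(iy)\eta_A$. By (a), we have $\eta_{(xy)A}=(xy)\eta_A$, and hence
\[
\eta_A=(iy)(ix)(xy)\,\eta_A=(ix)\,\eta_A.
\]
These transpositions $(ix)$ generate the symmetric group of $A$. Since $V_\lambda$ has no nonzero invariants, $\eta_A=0$.

\smallskip
\noindent\underline{Case 3: $A$ contains both $x$ and $y$.} Here $|A\cap N|=m-2\leq14$, so there is some $i\in N\smallsetminus A$. For $j\in(A\cap N)\cup\{i\}$, write $\eta^j$ for the component of $\eta$ indexed by $(A\cup\{i\})\smallsetminus\{j\}$. Thus $\eta^i=\eta_A$. By (c) and \eqref{eq:collide}, we have $(jl)\eta^l=-\eta^j$ for any two distinct such indices $j$ and $l$. Applying this three times gives
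\[
(jl)\,\eta^i=(il)(jl)(ij)\,\eta^i=-\eta^i\qquad\text{for distinct $j,l\in A\cap N$.}
\]
So the permutations of $A\cap N$ act on $\eta_A$ by the sign. By the branching rule, $V_\lambda$ contains the sign representation of $\Sg_{m-2}$ only if $\lambda$ has at least $m-2$ rows. Our partitions have $7<12$ and $11<14$ rows, so $\eta_A=0$.
\end{proof}

\subsection{Higher genus}
The vanishing in genus three now propagates by induction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:g1}, \ref{prop:g2}, and~\ref{prop:g3} cover $g\leq3$. For $g\geq4$, we show that $H^{k,0}(\Mb_{g,n})=0$ for all $1\leq k\leq20$, by induction on $g$ and then on $n$. If $2g-2+\max(n,1)\leq20$, then $g\leq10$ and $n\leq22-2g$, so Theorem~\ref{thm:unirat} applies. Otherwise, by Theorem~\ref{thm:AC}, it suffices to show that each $\omega\in H^{k,0}(\Mb_{g,n})$ pulls back to zero under the gluing maps.

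We have $\xi^*\omega=0$, because $g-1\geq3$. Consider a gluing map from $\Mb_{h,I\sqcup\{x\}}\times\Mb_{g-h,J\sqcup\{y\}}$. By induction, neither factor has holomorphic forms in degrees $1$ through $10$. Since $k\leq20$, the K\"unneth formula shows that $\omega$ pulls back to a class of the form $\alpha\otimes1+1\otimes\beta$. If $h=g$, then the first factor has fewer than $n$ markings, so $\alpha=0$ by induction. If $h<g$, choose a curve $C$ in the second factor with a nonseparating node. The restriction of the gluing map to $\Mb_{h,I\sqcup\{x\}}\times\{C\}$ factors through $\xi$, so again $\alpha=0$. By symmetry, $\beta=0$.
\end{proof}

\end{document}
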